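\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Stabilizer rigidity for products of Anosov flows]{Stabilizer rigidity for time changes of products of Anosov flows: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Per}{Per}
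\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{abstract}
Maldonado and Son state that two time changes of a product of Anosov flows are conjugate up to automorphism as soon as their periodic orbits have the same stabilizers. We give a short proof that the stabilizers determine a time change up to conjugacy and one sign for each factor. The proof uses a formula for an intersection of stabilizers, an orientation argument, and the Liv\v{s}ic theorem for a single flow. The signs cannot be ignored: we give a smooth counterexample to the original statement.

The same method yields their characterization of products of flows. We also find the optimal H\"older exponents of the conjugacy in the rigidity theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_1,\dots,f_k$ be transitive $C^s$ Anosov flows, $1\le s\le\infty$, on closed manifolds $X_1,\dots,X_k$. Their product is the action $\alpha_0$ of $\R^k$ on $M=X_1\times\dots\times X_k$ given by
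\[
\alpha_0(a)x=a\cdot x=(f_1^{a_1}x_1,\dots,f_k^{a_k}x_k).
\]

Katok and Spatzier \cite{KS} proved that the standard algebraic Anosov actions of higher rank are cocycle rigid, so that their time changes are trivial. A product of flows has many time changes. Vinhage \cite{V} used them to disprove the Katok--Spatzier conjecture, which does hold for cone transitive totally Cartan actions \cite{SV}. Maldonado and Son \cite{MS} then studied how far such a time change is determined by the stabilizers of its periodic orbits. Theirs is the only earlier treatment of this question that we know of. Our purpose is to simplify it, and this turns out to require a correction to the main statement.

\subsection{Main results}

We use the definitions of \cite{MS}. H\"older conditions in the $\R^k$ variable are local.

\begin{definition}\label{def}
Let $0<r\le s$. An action $\alpha$ of $\R^k$ on $M$ is a \emph{$C^r$ time change} of $\alpha_0$ if $\alpha(b)x=\tau_x(b)\cdot x$, where $\tau\colon\R^k\times M\to\R^k$ is $C^r$ and each $\tau_x$ has a $C^r$ inverse $\varphi_x\colon \R^k\to\R^k$. Thus
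\begin{equation}\label{eq:phi}
a\cdot x=\alpha(\varphi_x(a))x.
\end{equation}
Actions $\alpha,\beta$ are \emph{$C^r$ conjugate up to automorphism} if $h\circ\alpha(b)=\beta(Cb)\circ h$ for some $C\in GL(k,\R)$ and some homeomorphism $h$ with $h$ and $h^{-1}$ of class $C^r$. They are \emph{$C^r$ conjugate} if one can take $C=I$.
\end{definition}

All time changes have the same set $\Per$ of \emph{periodic points}, that is, points with closed orbit. The \emph{marked stabilizer spectrum} $l_\alpha$ sends $p\in\Per$ to the lattice $\Stab_\alpha(p)$. If $\gamma$ is a closed orbit of $f_i$ with least period $\ell(\gamma)$, its \emph{period vector} is
\[
v_\alpha(\gamma)=\varphi_x(\ell(\gamma)e_i),\qquad x\in M_\gamma:=\{x\in M: x_i\in\gamma\}.
\]
It does not depend on $x$ (Lemma \ref{lem:intersect}).

Theorem 1 of \cite{MS} asserts that $l_{\alpha_1}=C\cdot l_{\alpha_2}$ implies conjugacy up to automorphism, of class $C^{r-1+\Lip}$ for integers $r\ge2$ and of class $C^r$ otherwise. \emph{We do not prove that statement as printed, because it is false.} Theorem \ref{thm:counter} shows that a condition on signs is missing, and that the exponent is too large in two ranges. In this paper
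\[
C^{r_*}\ \text{means}\
\begin{cases}
C^{r} & \text{if $r=1$, $r=\infty$, or $r>1$ is not an integer},\\
C^{q}\ \text{for every}\ q<r & \text{if $r\ge2$ is an integer},\\
C^{r^2} & \text{if $0<r<1$}.
\end{cases}
\]
Here is the corrected theorem.

\begin{mainthm}\label{thm:main}
Let $\alpha_1,\alpha_2$ be $C^r$ time changes of $\alpha_0$, $0<r\le s$, and suppose that $l_{\alpha_1}=C\cdot l_{\alpha_2}$ with $C\in GL(k,\R)$. Then there are signs $\eps_1,\dots,\eps_k\in\{\pm1\}$ such that
\begin{equation}\label{eq:signs}
v_{\alpha_1}(\gamma)=\eps_i\,Cv_{\alpha_2}(\gamma)\quad\text{for every $i$ and every closed orbit $\gamma$ of $f_i$}.
\end{equation}
If the signs are all equal, then $\alpha_1$ and $\alpha_2$ are $C^{r_*}$ conjugate up to automorphism. More generally, this holds if some linear map $D$ satisfies $Dv_{\alpha_2}(\gamma)=\eps_iv_{\alpha_2}(\gamma)$ for all such $i$ and $\gamma$.
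\end{mainthm}

The signs can be read off at any single periodic point. The existence of $D$ is also necessary for a conjugacy that slides points along orbits (Remark \ref{rem:necessary}). For $r<1$ one gets $C^r$ in place of $C^{r^2}$ when the maps $\tau_x$ of both actions are Lipschitz uniformly in $x$.

\begin{maincor}\label{cor}
For a fixed $C^r$ time change $\alpha_2$, the $C^r$ time changes $\alpha_1$ with $l_{\alpha_1}=C\cdot l_{\alpha_2}$ for some $C$ form at most $2^{k-1}$ classes under $C^{r_*}$ conjugacy up to automorphism. Such an $\alpha_1$ is in the class of $\alpha_2$ in each of the following cases.
\begin{enumerate}
\item $k=2$, $\det C>0$, and the maps $\varphi_x$ of both actions preserve orientation.
\item $C=I$, and both actions keep the direction of each flow, in the sense that $\langle\varphi_x(e_i),e_i\rangle>0$ for all $i$ and $x$.
\end{enumerate}
\end{maincor}

The second theorem of \cite{MS} needs no condition on signs.

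\begin{mainthm}\label{thm:product}
Let $\alpha$ be a $C^r$ time change of $\alpha_0$, $0<r\le s$. Suppose that $\R^k$ has a basis $\xi_1,\dots,\xi_k$ such that, for every $p\in\Per$, the lattice $\Stab_\alpha(p)$ is generated by real multiples of $\xi_1,\dots,\xi_k$. Then there are $C^r$ time changes $g_i$ of $f_i$ such that $\alpha$ and $g_1\times\dots\times g_k$ are $C^{r_*}$ conjugate up to automorphism.
\end{mainthm}

\subsection{Counterexamples}

Both changes made in Theorem \ref{thm:main} are forced.

\begin{mainthm}\label{thm:counter}
For suitable $C^\infty$ products $\alpha_0$ there exist:
\begin{enumerate}
\item two $C^\infty$ time changes, with $k=2$ and $l_{\alpha_1}=l_{\alpha_2}$, that are not even $C^0$ conjugate up to automorphism;
\item for every $k$ and every integer $r\ge2$, two $C^r$ time changes with equal period vectors that are not $C^{r-1+\Lip}$ conjugate up to automorphism;
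\item for every $k$ and every $r\in(0,1)$, two $C^r$ time changes with equal period vectors that are not $C^q$ conjugate up to automorphism for any $q>r^2$.
\end{enumerate}
\end{mainthm}

The class $C^{r-1+\Lip}$ is not attainable in Theorem \ref{thm:product} either (Remark \ref{rem:product}). One point is left open. For $r<1$, the conjugacy we build in Theorem \ref{thm:product} is $C^r$, but we only show that its inverse is $C^{r^2}$, whereas \cite{MS} states $C^r$ for both.

\subsection{Relation to earlier work}

The outline of the proof is that of \cite{MS}: match the periods up to sign, control the signs, and solve a cohomological equation. Each step is done more simply.
\begin{enumerate}
\item The group $\Z v_\alpha(\gamma)$ is an intersection of stabilizers. This replaces the decomposition of cocycles and the estimates on long periodic orbits.
\item The determinant of the period vectors has constant sign. This replaces the use of invariant measures and of Sigmund's density theorem \cite{Sig}.
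\item A dense orbit of $\alpha_0$ is a product set, so the Liv\v{s}ic theorem for flows can be applied one coordinate at a time. No higher rank Liv\v{s}ic theorem is needed as input.
\end{enumerate}
No result of \cite{MS} is assumed. That $v_\alpha(\gamma)$ is well defined is their Lemma 3.2, and we repeat the argument. The correspondence between time changes and cocycles (see \cite{V}), the averaging identity \eqref{eq:average}, the construction of a transfer function on a dense orbit and the formula for the conjugacy are standard.

The signs are lost in \cite{MS} just after Lemma 4.1, where a linear change of coordinates makes the periods agree at one periodic point. That change need not preserve the equality of the other stabilizers. When it does, all signs in \eqref{eq:signs} become $+1$ and Theorem \ref{thm:main} applies.

\subsection{Structure of paper}

Section \ref{sec:cocycles} collects standard facts. The three steps above are carried out in Section \ref{sec:periods}. Theorem \ref{thm:main} and Corollary \ref{cor} follow in Section \ref{sec:main}, and Theorem \ref{thm:product} in Section \ref{sec:product}. Section \ref{sec:counter} contains the counterexamples and is not used elsewhere.

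\section{Cocycles}\label{sec:cocycles}

A \emph{cocycle} over $\alpha_0$ is a continuous vector valued map $(a,x)\mapsto\eta_x(a)$ with
\begin{equation}\label{eq:cocycle}
\eta_x(a+b)=\eta_x(a)+\eta_{a\cdot x}(b).
\end{equation}
Each $X_i$ is connected, and the closed orbits of $f_i$ are dense in it. Fix $o_i\in X_i$ with dense orbit $\cO_i$. Then $o=(o_1,\dots,o_k)$ has trivial stabilizer and dense orbit $\cO=\cO_1\times\dots\times\cO_k$.

\subsection{Time changes}

\begin{lemma}\label{lem:cocycle}
The map $\varphi$ of a $C^r$ time change $\alpha$ is a $C^r$ cocycle over $\alpha_0$.
\end{lemma}

\begin{proof}
By invariance of domain, $(b,x)\mapsto(\tau_x(b),x)$ is a homeomorphism, so $\varphi$ is continuous. Under $\alpha$, both $\varphi_x(a+b)$ and $\varphi_x(a)+\varphi_{a\cdot x}(b)$ move $x$ to $(a+b)\cdot x$. They are therefore equal for $x\in\cO$, and hence for all $x$. If $r\ge1$, then $\varphi$ is $C^r$ by the implicit function theorem.

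For $r<1$, joint regularity is taken for granted in \cite{MS}; here is a proof. Take $a,a'$ in a bounded set, let $\delta=|a-a'|+d(x,x')$, and write $b=\varphi_x(a)$ and $b+e=\varphi_{x'}(a')$, where we may assume $e\neq0$. By \eqref{eq:cocycle},
\[
\tau_x(b+c)=a+\tau_{a\cdot x}(c),\qquad \tau_{x'}(b+e+c)=a'+\tau_{a'\cdot x'}(c).
\]
Since $\tau$ is $C^r$, we get $\tau_x(b+e+c)-\tau_x(b+c)=O(\delta^r)$ for $|c|\le1$. Summing over $c=0,e,\dots,(N-1)e$ with $N=\lceil1/|e|\rceil$ gives $|\tau_x(b+Ne)-\tau_x(b)|=O(N\delta^r)$. The left side is bounded away from $0$ by injectivity and compactness. Hence $|e|=O(\delta^r)$.
\end{proof}

For $C\in GL(k,\R)$ let $\alpha^C(b)=\alpha(C^{-1}b)$. Passing from $\alpha$ to $\alpha^C$ multiplies the cocycle, the stabilizers and the period vectors by $C$.

\begin{remark}\label{rem:positive}
Let $\varphi$ be a real $C^r$ cocycle over a single flow $f$, with $\varphi_x(t)\ge\kappa t$ for all $t>0$ and some $\kappa>0$. By \eqref{eq:cocycle}, each $\varphi_x$ has a $\kappa^{-1}$-Lipschitz inverse $\tau_x$. So $\tau$ is jointly $C^r$, directly if $r<1$ and by the implicit function theorem otherwise. Again by \eqref{eq:cocycle}, $g^tx=f^{\tau_x(t)}x$ is a flow. It is a $C^r$ time change of $f$ with cocycle $\varphi$.
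\end{remark}

\subsection{The Liv\v{s}ic theorem for flows}

We quote two classical results. In this subsection $r\in(0,s]$ is finite, and is either $1$ or not an integer.

\begin{theorem}[\cite{Liv,LMM,J}]\label{thm:livsic}
Let $f$ be a transitive $C^s$ Anosov flow on a closed manifold $X$. If $\rho\in C^r(X)$ has zero integral over every closed orbit, then there is $u\in C^r(X)$ with $\int_0^t\rho(f^\sigma z)\,d\sigma=u(f^tz)-u(z)$ for all $z$ and $t$.
\end{theorem}

For $r\le 1$ see also \cite[\S19.2]{KH}. The second result goes back to Bernstein. It is the case of coordinate foliations in Journ\'e's lemma \cite{J}; see also \cite[\S2.5.13]{T}.

\begin{theorem}\label{thm:bernstein}
Suppose that $r$ is not an integer. A continuous function on $X_1\times\dots\times X_k$ is $C^r$ if it is $C^r$ in each variable $x_i$, with $C^r$ norm bounded independently of the other variables.
\end{theorem}

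Let $c$ be a $C^r$ cocycle over $f$. Its \emph{periods} are the values $c_z(\ell(\gamma))$ with $z$ on a closed orbit $\gamma$. For $T>0$ put $\rho(z)=c_z(T)/T$ and $w(z)=\frac1T\int_0^Tc_z(\sigma)\,d\sigma$. The cocycle identity gives
\begin{equation}\label{eq:average}
\int_0^t\rho(f^\sigma z)\,d\sigma=\frac1T\int_0^T\bigl(c_z(t+\sigma)-c_z(\sigma)\bigr)\,d\sigma=c_z(t)+w(f^tz)-w(z).
\end{equation}
In particular, the integrals of $\rho$ over closed orbits are the periods of $c$.

\begin{lemma}\label{lem:linear}
To every $C^r$ cocycle $c$ over $f$ with zero periods one can assign, linearly in $c$, a function $u$ such that
\[
c_z(t)=u(f^tz)-u(z),\qquad \|u\|_{C^r}\le K\sup_{0\le t\le1}\|c_{\bullet}(t)\|_{C^r},
\]
where $K$ does not depend on $c$.
\end{lemma}

\begin{proof}
By transitivity, the solution in Theorem \ref{thm:livsic} is unique if it is required to vanish at a given point. It then depends linearly on $\rho$, and boundedly by the closed graph theorem. Take the solution for $\rho(z)=c_z(1)$ and subtract the function $w$ of \eqref{eq:average}.
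\end{proof}

\section{Period vectors over product actions}\label{sec:periods}

Let $\alpha$ be a time change of $\alpha_0$ with cocycle $\varphi$. We first recover the period vectors, up to sign, from the stabilizers.

\begin{lemma}\label{lem:intersect}
For every closed orbit $\gamma$ of $f_i$, the vector $v_\alpha(\gamma)$ is well defined, and
\[
\Z\,v_\alpha(\gamma)=\bigcap_{p\in\Per\cap M_\gamma}\Stab_\alpha(p).
\]
\end{lemma}

\begin{proof}
Under $\alpha_0$, the vector $b=\ell(\gamma)e_i$ fixes every $x\in M_\gamma$. Expanding $\varphi_x(a+b)$ in both orders gives $\varphi_{a\cdot x}(b)=\varphi_x(b)$. The point $x^*$ obtained from $o$ by replacing $o_i$ with a point of $\gamma$ has dense orbit in $M_\gamma$. So $\varphi_x(b)$ is a constant $v$ on $M_\gamma$, and $\alpha(v)$ fixes $M_\gamma$ pointwise by \eqref{eq:phi}.

Conversely, a vector that fixes all periodic points of $M_\gamma$ under $\alpha$ also fixes $x^*$, since these points are dense in $M_\gamma$. It therefore lies in $\Stab_\alpha(x^*)=\varphi_{x^*}(\Z b)=\Z v$.
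\end{proof}

The homeomorphisms $\varphi_x$ of $\R^k$ depend continuously on $x$, and $M$ is connected. So they all have the same degree $\deg\alpha\in\{\pm1\}$.

\begin{lemma}\label{lem:det}
For any closed orbits $\gamma_1,\dots,\gamma_k$ of $f_1,\dots,f_k$, the determinant $\det\bigl(v_\alpha(\gamma_1),\dots,v_\alpha(\gamma_k)\bigr)$ is nonzero and has sign $\deg\alpha$.
\end{lemma}

\begin{proof}
Take $p\in\gamma_1\times\dots\times\gamma_k$, and let $P$ be the linear map sending $\ell(\gamma_i)e_i$ to $v_\alpha(\gamma_i)$. By \eqref{eq:cocycle}, $\varphi_p-P$ is invariant under translation by each $\ell(\gamma_i)e_i$, so it is bounded. Since $\varphi_p$ is proper, $P$ is invertible and the straight line homotopy from $\varphi_p$ to $P$ is proper. The two maps thus have the same degree.
\end{proof}

\begin{proposition}\label{prop:conj}
Two $C^r$ time changes $\alpha,\beta$ of $\alpha_0$ with the same period vectors are $C^{r_*}$ conjugate.
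\end{proposition}

\begin{proof}
Let $\eta=\varphi^\alpha-\varphi^\beta$, and define $H\colon\cO\to\R^k$ by $H(a\cdot o)=\eta_o(a)$. For $x\in\cO$ we have
\begin{equation}\label{eq:cobound}
\eta_x(a)=H(a\cdot x)-H(x).
\end{equation}
Assume first that $r$ is $1$ or a finite non-integer. We claim that $H$ extends to a $C^r$ function on $M$.

Fix $i$ and write points of $M$ as $(z,y)$, where $z\in X_i$ and $y$ denotes the other coordinates. For each $y$, the cocycle $\eta_{(z,y)}(te_i)$ over $f_i$ has periods $v_\alpha(\gamma)-v_\beta(\gamma)=0$. By Lemma \ref{lem:linear} it equals $u_y(f_i^tz)-u_y(z)$, where the functions $u_y$ are bounded in $C^r$ uniformly in $y$. Comparing with \eqref{eq:cobound},
\[
H(z',y)-H(z,y)=u_y(z')-u_y(z)\qquad\text{whenever }(z,y),(z',y)\in\cO.
\]
Since $\cO$ is a product set, we can pass between any two of its points by changing one coordinate at a time. So $H$ is uniformly continuous, and it extends to a continuous solution of \eqref{eq:cobound} on $M$. Now for every $y$, the function $H(\cdot,y)-u_y$ is continuous and $f_i$-invariant, hence constant. If $r\ne1$, the claim follows from Theorem \ref{thm:bernstein}. If $r=1$, then $y\mapsto u_y$ is continuous in the $C^1$ norm by Lemma \ref{lem:linear}, so $H$ has continuous partial derivatives. This proves the claim. If $r\geq 2$ is an integer or $r=\infty$, the claim applied to smaller exponents shows that $H$ is $C^q$ for all $q<r$.

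Define
\[
h(x)=\beta(H(x))x,\qquad h'(x)=\alpha(-H(x))x.
\]
Given $b$ and $x$, write $b=\varphi^\alpha_x(a)$. By \eqref{eq:phi} and \eqref{eq:cobound},
\[
h(\alpha(b)x)=h(a\cdot x)=\beta\bigl(H(a\cdot x)+\varphi^\beta_x(a)\bigr)x=\beta\bigl(b+H(x)\bigr)x=\beta(b)h(x).
\]
Taking $b=-H(x)$ gives $h\circ h'=\mathrm{id}$, and $h'\circ h=\mathrm{id}$ by symmetry. Finally, $h(x)=\tau^\beta_x(H(x))\cdot x$ is as smooth as $H$ when $r\ge1$. When $r<1$ it is $C^{r^2}$, and it is $C^r$ if the maps $\tau^\beta_x$ are uniformly Lipschitz. The same applies to $h'$, with $\tau^\alpha$ in place of $\tau^\beta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By Lemma \ref{lem:intersect}, $\Z v_{\alpha_1}(\gamma)=\Z\,Cv_{\alpha_2}(\gamma)$. So $v_{\alpha_1}(\gamma)=\eps_i(\gamma)\,Cv_{\alpha_2}(\gamma)$ for each closed orbit $\gamma$ of $f_i$, with $\eps_i(\gamma)=\pm1$. Taking determinants and using Lemma \ref{lem:det},
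\begin{equation}\label{eq:product}
\eps_1(\gamma_1)\cdots\eps_k(\gamma_k)=\deg\alpha_1\cdot\deg\alpha_2\cdot\sgn\det C
\end{equation}
for all $\gamma_1,\dots,\gamma_k$. Varying one orbit at a time shows that each $\eps_i$ is constant, which is \eqref{eq:signs}.

Let $D$ be as in the statement; if the signs are all equal, take $D=\eps_1I$. The period vectors span $\R^k$, so $D^2=I$ and $D$ is invertible. The actions $\alpha_1$ and $\alpha_2^{CD}$ have the same period vectors, and Proposition \ref{prop:conj} completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $\alpha_1$ and $\alpha_1'$, with matrices $C$ and $C'$, have equal or opposite sign vectors in \eqref{eq:signs}. Then their period vectors differ by the single linear map $\pm C'C^{-1}$, so Proposition \ref{prop:conj} puts them in the same class. This gives the bound $2^{k-1}$. In case (1), $\eps_1=\eps_2$ by \eqref{eq:product}. In case (2), \eqref{eq:average} with $T=1$ shows that $\langle v(\gamma),e_i\rangle>0$ for both actions and all closed orbits $\gamma$ of $f_i$. So every $\eps_i$ is $1$.
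\end{proof}

\begin{remark}\label{rem:necessary}
Suppose that $h\circ\alpha_1(b)=\alpha_2(Bb)\circ h$, where $h(x)=\alpha_2(H(x))x$ with $H$ continuous. Then $B\varphi^{\alpha_1}_x(a)-\varphi^{\alpha_2}_x(a)=H(a\cdot x)-H(x)$ on $\cO$, and hence on $M$. Thus $Bv_{\alpha_1}=v_{\alpha_2}$, and $D=BC$ satisfies the condition in Theorem \ref{thm:main}.
\end{remark}

\section{Proof of Theorem \ref{thm:product}}\label{sec:product}

Replacing $\alpha$ by some $\alpha^C$, we may assume that $\xi_j=e_j$ for all $j$. Every periodic stabilizer is then mapped into itself by the coordinate projections. By Lemma \ref{lem:intersect} so is $\Z v_\alpha(\gamma)$, which forces $v_\alpha(\gamma)$ to lie on a coordinate axis.

Choose a closed orbit $\gamma_j$ of each $f_j$. By Lemma \ref{lem:det} their period vectors lie on distinct axes. After a signed permutation of coordinates, $v_\alpha(\gamma_j)\in\R_{>0}e_j$ for all $j$. The determinant stays positive when $\gamma_i$ is replaced by any closed orbit $\gamma$ of $f_i$. Hence
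\begin{equation}\label{eq:axis}
v_\alpha(\gamma)\in\R_{>0}\,e_i\qquad\text{for every closed orbit $\gamma$ of $f_i$}.
\end{equation}

Fix $i$, fix the other coordinates $y$, and consider the cocycle $c_z(t)=\varphi_{(z,y)}(te_i)$ over $f_i$. By \eqref{eq:axis} and Lemma \ref{lem:linear}, all its coordinates except the $i$-th are bounded. On the other hand $|c_z(t)|\to\infty$ uniformly in $z$ as $t\to\infty$, because $\tau$ is bounded on compact sets. So for large $T$ the $C^r$ function
\[
\rho_i(z)=\langle c_z(T),e_i\rangle/T
\]
has no zeros. By \eqref{eq:average}, $\int_\gamma\rho_i=\langle v_\alpha(\gamma),e_i\rangle>0$. Since $X_i$ is connected, $\rho_i>0$.

By Remark \ref{rem:positive}, $\int_0^t\rho_i(f_i^\sigma z)\,d\sigma$ is the cocycle of a $C^r$ time change $g_i$ of $f_i$, whose maps $\tau_z$ are uniformly Lipschitz. The product $g_1\times\dots\times g_k$ has the same period vectors as $\alpha$, so Proposition \ref{prop:conj} applies. \qed

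\section{Counterexamples}\label{sec:counter}

We prove Theorem \ref{thm:counter}. For $d\ge2$ let $A\in SL(d,\Z)$ be the companion matrix of $\lambda^d-3\lambda+(-1)^d$. By Rouch\'e's theorem, $A$ has one eigenvalue inside the unit circle and $d-1$ outside. Let $f$ be the suspension flow on
\[
X=\T^d\times[0,1]\,/\,(y,1)\sim(Ay,0),
\]
and let $\theta\colon X\to\T=\R/\Z$ be the last coordinate. This is a transitive $C^\infty$ Anosov flow. Its periods are integers, and its orbits of period one form a finite nonempty set. In all the examples $\alpha_0=f\times\dots\times f$.

\subsection{The signs}

Take $d=3$ and $k=2$. Let $\rho\ge0$ be a smooth function on $X$ that vanishes near the orbits of period one and is positive on some closed orbit $\gamma$. Put $R_z(t)=\int_0^t\rho(f^\sigma z)\,d\sigma$, and define two $C^\infty$ time changes by
\[
\alpha_\pm(a)(x_1,x_2)=\bigl(f^{a_1}x_1,\ f^{\,a_2\pm R_{x_1}(a_1)}x_2\bigr).
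\]
On $\gamma_1\times\gamma_2$ the stabilizer of $\alpha_\pm$ is generated by $(\ell(\gamma_1),\mp\int_{\gamma_1}\rho)$ and $(0,\ell(\gamma_2))$. So $\alpha_+$ and $\alpha_-^{J}$, where $J=\operatorname{diag}(1,-1)$, have the same marked stabilizer spectrum. Suppose that $h\circ\alpha_+(a)=\alpha_-(Ca)\circ h$ for a homeomorphism $h$ and some $C\in GL(2,\R)$.

\emph{We claim that $C$ is a permutation matrix.} The stabilizer above has covolume $\ell(\gamma_1)\ell(\gamma_2)$. This is least exactly when both periods are one, and then the stabilizer is $\Z^2$. Since $h$ permutes the periodic points and multiplies all covolumes by $|\det C|$, it maps a point $p$ of this kind to another. Hence $C\Z^2=\Z^2$.

Near any such point $p$, and for $a\in\Z^2$, the map $\alpha_\pm(a)$ agrees with $f^{a_1}\times f^{a_2}$. In local coordinates this is the linear map $A^{a_1}\oplus1\oplus A^{a_2}\oplus1$. Consider the points whose forward iterates stay near $p$ and converge to $p$. They form a neighborhood of $p$ in the contracting subspace, so the dimension of that subspace is invariant under topological conjugacy. The coordinate $a_i$ contributes $1$, $0$ or $2$ to this dimension, according as it is positive, zero or negative. The dimension is thus $1$ exactly when $a$ is a positive multiple of $e_1$ or $e_2$. So $Ce_1$ and $Ce_2$ are such multiples. As they form a basis of $\Z^2$, the claim follows.

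In particular $C$ preserves the product $a_1a_2$. If $\alpha_-(a)$ fixes a nonperiodic point $x$, then $a_1=0$ or $a_2=R_{x_1}(a_1)$, so $a_1a_2\ge0$. But for $a=(\ell(\gamma),-\int_\gamma\rho)$, the map $\alpha_+(a)$ fixes the nonperiodic points of $\gamma\times X$, and $a_1a_2<0$. This contradiction proves (1).

\subsection{An identity for conjugacies}

Let $u\colon X\to\R$ be continuous, and suppose that $t+u(f^tx)-u(x)$ is the cocycle of a $C^r$ time change $f_u$ of $f$. Then $\theta_u=\theta+u\colon X\to\T$ satisfies $\theta_u\circ f_u^t=\theta_u+t$. The $k$-fold product $\alpha_u=f_u\times\dots\times f_u$ has the same period vectors as $\alpha_0$.

Let $w$ be a second such function, and suppose that $h\circ\alpha_u(a)=\alpha_w(Ca)\circ h$ with $h=(h_1,\dots,h_k)$. All stabilizers lie in $\Z^k$ and one of them equals $\Z^k$, so $C$ has integer entries. Choose $j$ with $n=C_{j1}\neq0$. The continuous function $\theta_w(h_j(x))-\sum_iC_{ji}\theta_u(x_i)$ is $\alpha_u$-invariant, hence constant. Freezing $x_2,\dots,x_k$ in $h_j$, we obtain a map $\bar h\colon X\to X$, as regular as $h$, and a constant $b\in\T$ with
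\begin{equation}\label{eq:eigen}
\theta_w\circ\bar h=n\theta_u+b.
\end{equation}

\subsection{Integer exponents}

We adapt the function $y_1y_2\log\log(1/|y|)$, familiar from the failure of Schauder estimates at integer exponents. For earlier examples of loss of derivatives in cohomological equations over toral automorphisms, see \cite{Veech}.

Let $d=r\ge2$. The polynomial $Q(y)=\det(y,Ay,\dots,A^{r-1}y)$ is homogeneous of degree $r$ and $A$-invariant. It is nonzero because $A$ has a cyclic vector. Put $L(y)=\log\log(1/|y|)$. Let $G\colon\T^r\to\R$ be smooth away from $0$ and equal to $QL$ near $0$, with $G(0)=0$. Then $G$ is $o(|y|^{r-1})$ but not $O(|y|^r)$, so by Taylor's formula it is not $C^{r-1+\Lip}$.

As $y\to0$ we have $L(Ay)-L(y)\to0$, and $D^mL=o(|y|^{-m})$ for $m\ge1$. So the derivatives of order $m\le r$ of $G\circ A-G=Q\cdot(L\circ A-L)$ are $o(|y|^{r-m})$. Hence $G\circ A-G$ is $C^r$ on $\T^r$.

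Let $\chi$ be smooth on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. For small $\delta>0$ define a continuous function on $X$ by
\begin{equation}\label{eq:u}
u(y,t)=\delta G(y)+\delta\chi(t)\bigl(G(Ay)-G(y)\bigr).
\end{equation}
Its derivative along $f$ is $C^r$ and small, so $f_u$ is a $C^r$ time change by Remark \ref{rem:positive}. Take $w=0$. If $h$ were $C^{r-1+\Lip}$, then by \eqref{eq:eigen} so would be $u$, and hence $G$. This proves (2).

\begin{remark}\label{rem:product}
With $u$ as in \eqref{eq:u} and $k=2$, the $C^r$ time change
\[
\alpha(a)(x_1,x_2)=\bigl(f^{a_1}x_1,\ f^{\,a_2+u(x_1)-u(f^{a_1}x_1)}x_2\bigr)
\]
satisfies the hypothesis of Theorem \ref{thm:product}. Suppose that $h\circ\alpha(a)=(g_1\times g_2)(Ca)\circ h$, where $h$ is a $C^{r-1+\Lip}$ homeomorphism and the $g_i$ are $C^1$ time changes of $f$. Since $\alpha(e_1)$ fixes a nonperiodic point, $C_{j1}=0$ for some $j$, and then $C_{j2}\ne0$. So $h_j$ is invariant under $\alpha(te_1)$, which gives $h_j(x_1,z)=h_j(o_1,f^{u(x_1)-u(o_1)}z)$ for $x_1\in\cO_1$, and hence for all $x_1$. The curve $t\mapsto h_j(o_1,f^tz)=g_j^{C_{j2}t}h_j(o_1,z)$ is a $C^{r-1+\Lip}$ immersion. It follows that $u$ is $C^{r-1+\Lip}$, a contradiction.
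\end{remark}

\subsection{H\"older exponents}

Let $0<r<1$ and $d=2$. Define a homeomorphism $U$ of $\R$ by $U(t)=\frac12\sgn(t)|2t|^r$ for $|t|\le\frac12$ and $U(t+1)=U(t)+1$. It is $C^r$ with slope at least $r$, so $V=U^{-1}$ is Lipschitz. Take a smooth $m\colon X\to\R$ equal to $0$ on one closed orbit and to $1$ on another. After averaging $m$ along $f$ over a long time, its derivative along $f$ is at most $r/2$ in absolute value. Put
\[
u=(U-\mathrm{id})\circ\theta+m,\qquad w=(V-\mathrm{id})\circ\theta.
\]
Then $f_u$ is a $C^r$ time change, by Remark \ref{rem:positive} with $\kappa=r/2$. So is $f_w$, since its cocycle $V(\theta+t)-V(\theta)$ is Lipschitz and has the $C^r$ inverse $U(V(\theta)+t)-\theta$. Identity \eqref{eq:eigen} becomes
\[
\theta\circ\bar h=U\circ(n\,U\circ\theta+nm+b).
\]
The connected set $\theta^{-1}(0)$ meets both closed orbits, so it contains a point $x$ with $nm(x)+b=0$ in $\T$. As $t\to0$,
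\[
\theta\bigl(\bar h(f^tx)\bigr)=U\bigl(nU(t)+O(t)\bigr)
\]
has size comparable to $|t|^{r^2}$. So $h$ is not $C^q$ for any $q>r^2$, which proves (3). \qed

\end{document}
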